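\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\Par{\mathrm{Par}}
\newcommand\Act{\mathrm{Act}}
\newcommand\lgc[1]{\mathbf{#1}}
\newcommand\dia{\Diamond}
\newcommand\bd{\mathord\boxdot}
\newcommand\dd{\mathord{\ooalign{$\Diamond$\cr\hidewidth$\cdot$\hidewidth\cr}}}
\newcommand\ru{\mathrel/}
\newcommand\Ru{\Bigm/}
\newcommand\eq{\leftrightarrow}
\newcommand\nul{\varnothing}
\newcommand\bez{\smallsetminus}
\newcommand\two{\mathbf2}
\newcommand\F{\mathbb F}
\DeclareMathOperator\cls{cl}
\DeclareMathOperator\rcl{rcl}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\textup\theenumi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Independent bases of admissible rules\\with infinitely many parameters}
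\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bases of admissible rules in transitive modal logics (extensions of $\lgc{K4}$) over a language with infinitely many parameters. Je\v r\'abek found explicit bases for cluster-extensible logics, and asked whether these logics have independent bases. We show that they do, and that cluster-extensibility is not needed: every transitive logic has an independent basis of admissible multiple-conclusion rules. For cluster-extensible logics, we give such a basis in closed form.

For single-conclusion rules, we obtain independent bases for all transitive logics with the finite model property, and for all transitive logics with the disjunction property. Here some hypothesis is necessary: we construct a Kripke complete transitive logic whose admissible single-conclusion rules have no independent basis.
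\end{abstract}

\section{Introduction}

A rule is admissible in a logic if every substitution that makes its premises provable makes one of its conclusions provable. The customary way of describing these rules is to give a basis, that is, a set of admissible rules from which all the others follow. Finite bases often do not exist \cite{ryb:bk}, and one then asks for an independent basis, from which no rule can be omitted. Even this may be impossible: Rybakov~\cite{ryb:tab} found a tabular modal logic with no independent basis of admissible rules. On the positive side, Rybakov, Kiyatkin, and Terziler~\cite{rkt} obtained independent bases for the pretabular extensions of $\lgc{S4}$ and of intuitionistic logic, and Je\v r\'abek~\cite{ej:indep} for intuitionistic logic, $\lgc{K4}$, $\lgc{GL}$, $\lgc{S4}$, and the logics that inherit their admissible rules.

These results concern rules without parameters, which are atoms that substitutions must keep fixed. Bases for rules with parameters were developed by Je\v r\'abek~\cite{ej:I}. The main theorem of that paper provides an explicit basis for every cluster-extensible (clx) logic; this countable class includes $\lgc{K4}$, $\lgc{S4}$, $\lgc{GL}$, $\lgc{S4.3}$, and $\lgc{S5}$. The bases are redundant, and they are converted to independent ones in \cite[Thm.~5.39]{ej:I} only when the number of parameters is finite. With infinitely many parameters, it is shown there that no consistent modal logic has a finite basis, and that classical logic has an independent one. Whether clx logics have independent bases is posed as \cite[Problem~6.1]{ej:I}. The continuation~\cite{ej:II} is concerned with computational complexity, and to our knowledge the problem has remained open.

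In this paper we solve the problem, and we go on to settle the same question for the class of all transitive logics. Assuming throughout that there are infinitely many parameters, we prove:
\begin{itemize}
\item Every transitive logic has an independent basis of admissible multiple-conclusion rules (Theorem~\ref{thm:multi}).
\item Every transitive logic with the finite model property or with the disjunction property has an independent basis of admissible single-conclusion rules (Theorem~\ref{thm:single}).
\item There is a Kripke complete transitive logic with no independent basis of admissible single-conclusion rules (Theorem~\ref{thm:counter}).
\end{itemize}
The second result covers all clx logics. It also covers all tabular logics, so Rybakov's example disappears once there are infinitely many parameters.

Our method is to let the $n$th rule of the basis do two jobs. It accounts for the $n$th admissible rule, and it carries a \emph{tag}, a simple admissible rule in a fresh parameter, which makes it indispensable. All later rules are weakened so that they do not imply the tag, but regain their full strength in its presence. The weakening is in the spirit of Tarski's independent axiomatization of countable first-order theories, and of the basis for classical logic in \cite[\S5.2]{ej:I}. The difficulty is that rules are not closed under Boolean combinations.

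After the preliminaries in Section~\ref{sec:prelim}, we show the method in its simplest form in Section~\ref{sec:clx}, where we give explicit independent bases for clx logics. Section~\ref{sec:multi} treats multiple-conclusion rules in arbitrary transitive logics. Single-conclusion rules are the subject of Section~\ref{sec:single}, and the counterexample is in Section~\ref{sec:counter}.

\section{Preliminaries and notation}\label{sec:prelim}

We mostly keep the notation of \cite{ej:I}, and refer to \cite{cz} for general facts on modal logic.

Formulas are built from \emph{atoms}, which are countably many variables and the parameters $\Par=\{p_n:n\in\omega\}$. A \emph{substitution} replaces variables with formulas and fixes parameters. The result of replacing a parameter $q$ with $\psi$ in $\varphi$ is written $\varphi[q/\psi]$. We put $\bd\varphi=\varphi\land\Box\varphi$ and $\dd\varphi=\varphi\lor\dia\varphi$. For finite $P\subseteq\Par$ and $e\in\two^P$, $P^e$ is the conjunction of literals describing~$e$.

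$L$ always denotes a normal extension of $\lgc{K4}$, and $\vdash$ is its global consequence relation. It is invariant under replacement of arbitrary atoms, including parameters, and $\psi\vdash\varphi$ iff ${}\vdash\bd\psi\to\varphi$. We assume that $L$ is consistent, as the inconsistent logic has the empty basis. $L$ has the \emph{disjunction property} if ${}\vdash\Box\varphi\lor\Box\psi$ implies ${}\vdash\varphi$ or ${}\vdash\psi$.

Frames are transitive, with accessibility relation $<$. The cluster of $w$ is $\cls(w)$, and the successors of $w$ outside $\cls(w)$ are \emph{strict}. The root cluster of a rooted frame $G$ is $\rcl(G)$. An \emph{$L$-model} is a model based on a Kripke frame for~$L$. If $L$ has the finite model property (fmp), $T$ is finite, and $T\nvdash\varphi$, then $\varphi$ fails at the root of a finite $L$-model in which $T$ holds everywhere.

A \emph{rule} $\Gamma\ru\Delta$ consists of two finite sets of formulas; it is \emph{single-conclusion} if $|\Delta|=1$. We usually replace $\Gamma$ by its conjunction~$\gamma$. A \emph{unifier} of $\gamma$ is a substitution $\sigma$ with ${}\vdash\sigma\gamma$, and $\gamma\ru\Delta$ is \emph{admissible} if each unifier of $\gamma$ unifies a member of~$\Delta$. A rule is \emph{derivable from} a set of rules $B$ if it can be obtained from $B$ and $\vdash$ by substitution, weakening, and cut. $B$ is \emph{independent} if none of its members is derivable from the others. A \emph{basis} of a set of rules $X$ is a set $B\subseteq X$ from which all of $X$ is derivable.

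By an \emph{algebra} we mean a modal algebra for $L$ with a distinguished element for each parameter. A rule $\gamma\ru\Delta$ is \emph{valid} in it if every valuation of variables that gives $\gamma$ the value $1$ gives the value $1$ to some $\delta\in\Delta$. Validity is preserved by derivations, and for single-conclusion rules also by subalgebras and products. If a single-conclusion rule is not derivable from a set $B$ of such rules, it fails in an algebra validating~$B$.

The rules valid in the Lindenbaum algebra $\F$ of $L$ are exactly the admissible rules. For $q\in\Par$, let $\F_q$ be $\F$ with $q$ reinterpreted as~$1$. It validates all admissible rules in which $q$ does not occur, whence:

\begin{Obs}\label{obs:indep}
For $n\ge n_0$, let $R_n$ be an admissible rule with parameters among $p_0,\dots,p_n$, which is valid in $\F_{p_i}$ for $n_0\le i<n$, but not in $\F_{p_n}$. Then $\{R_n:n\ge n_0\}$ is independent.\qed
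\end{Obs}

A formula $\zeta$ is \emph{persistent} if ${}\vdash\zeta\to\Box\zeta$. In this case, ${}\vdash\zeta\to\bigwedge_i(\psi_i\eq\psi'_i)$ implies ${}\vdash\zeta\to(\varphi(\vec\psi)\eq\varphi(\vec\psi'))$ for every~$\varphi$. We call $\zeta$ \emph{central} if $\zeta$ and $\neg\zeta$ are both persistent; then ${}\vdash\dd\zeta\to\zeta$. Central formulas are closed under Boolean connectives and replacement of atoms. Put
\[Z(z)=(z\to\Box z)\land(\neg z\to\Box\neg z),\]
so that $\zeta$ is central iff ${}\vdash Z(\zeta)$. Substitutions can be glued along central formulas, as in the theory of directed unification \cite[\S4.2]{ej:I}.

\begin{Lem}\label{lem:glue}
Let $I_\gamma$ be the set of central formulas $\zeta$ such that ${}\vdash\zeta\to\sigma\gamma$ for some substitution~$\sigma$.
\begin{enumerate}
\item $I_\gamma$ is an ideal in the Boolean algebra of central formulas.
\item\label{it:glue} If $\gamma\ru\Delta$ is admissible, $\gamma$ is unifiable, $\zeta$ is central, and ${}\vdash\zeta\to\sigma\gamma$, then ${}\vdash\zeta\to\sigma\delta$ for some $\delta\in\Delta$.
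\end{enumerate}
\end{Lem}
\begin{proof}
Given $\sigma,\sigma'$ and a central $\zeta$, put $\sigma''x=(\zeta\land\sigma x)\lor(\neg\zeta\land\sigma'x)$. Then ${}\vdash\zeta\to(\sigma''\varphi\eq\sigma\varphi)$ and ${}\vdash\neg\zeta\to(\sigma''\varphi\eq\sigma'\varphi)$ for all~$\varphi$. Thus $I_\gamma$ is closed under disjunction, and it is clearly closed downwards. In \ref{it:glue}, let $\sigma'$ unify~$\gamma$. Then $\sigma''$ unifies $\gamma$, hence some $\delta\in\Delta$.
\end{proof}

\section{Cluster-extensible logics}\label{sec:clx}

A finite rooted frame has \emph{type} $\langle C,k\rangle$ if its root cluster is isomorphic to $C$ and has $k$ immediate successor clusters. A logic $L$ is \emph{clx} if it has fmp, and whenever it has a frame of type $\langle C,k\rangle$, every frame $G$ of this type such that $G\bez\rcl(G)$ is an $L$-frame is an $L$-frame. The \emph{extension rules} of $L$ are the rules
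\[\pi\to\bigvee_{i<k}\Box x_i\Ru\{\bd y\to x_i:i<k\},\]
where $L$ has a frame of type $\langle C,k\rangle$, $P\subseteq\Par$ is finite, and $\pi$ is as follows. If $C$ is irreflexive, $\pi=P^e\land\Box y$ with $e\in\two^P$. If $C$ is reflexive,
\[\pi=P^{e_0}\land\bd\Bigl(y\to\bigvee_{e\in E}\Box(P^e\to y)\Bigr)\land\bigwedge_{e\in E}\bd\bigl(\Box(P^e\to\Box y)\to y\bigr)\]
with $e_0\in E\subseteq\two^P$ and $|E|=|C|$. $L$ is \emph{linear} if it includes $\lgc{K4.3}$.

\begin{Thm}[{Je\v r\'abek \cite[Thms.~5.18, 5.32, and \S5.1]{ej:I}}]\label{thm:ej}
The extension rules of a clx logic $L$ form a basis of its admissible rules. If $L$ is not linear, it has the disjunction property and an extension rule with $k=2$, and the rules $\Box z\lor\Box\gamma\ru z\lor\bigvee_{\delta\in\Delta}\Box\delta$, where $\gamma\ru\Delta$ is an extension rule, form a basis of its admissible single-conclusion rules.
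\end{Thm}

Since $L$ has a one-point frame, it has a parameter-free extension rule with $k=0$. Repeating this rule as needed, we can list the extension rules as $\gamma_n\ru\Delta_n$ ($n\in\omega$) so that $\Delta_0=\nul$, and the parameters of $\gamma_n$ are among $p_0,\dots,p_{n-1}$. Put $\theta_n=\bigvee_{i<n}\bd p_i$.

\begin{Thm}\label{thm:clx}
Let $L$ be a clx logic. The rules
\begin{equation}\label{eq:clxm}
\bd\gamma_n\lor\bd p_n\ru\Delta_n,p_0,\dots,p_{n-1}\qquad(n\in\omega)
\end{equation}
form an independent basis of its admissible rules. If $L$ is not linear, the rules
\begin{equation}\label{eq:clxs}
\bd z\lor\bd\gamma_n\lor\theta_{n+1}\Ru\bd z\lor\bigvee_{\delta\in\Delta_n}\bd\delta\lor\theta_n\qquad(n\in\omega)
\end{equation}
form an independent basis of its admissible single-conclusion rules.
\end{Thm}
\begin{proof}
For the admissibility of \eqref{eq:clxm}, let $\sigma$ unify its premise. Replacing $p_n$ with $\bot$, we see that $\gamma_n$ is unifiable, hence it comes from a type $\langle C,k\rangle$ with $k>0$. If $\sigma\gamma_n$ failed in a finite rooted $L$-model, we could put $k$ copies of the model above a cluster $C$ where $p_n$ is false, and get an $L$-model refuting $\bd\sigma\gamma_n\lor\bd p_n$. Thus $\sigma$ unifies $\gamma_n$, and therefore a member of~$\Delta_n$. The rules \eqref{eq:clxs} are admissible by the disjunction property.

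The substitution $y\mapsto\top$, $x_i\mapsto\bot$ makes all of $\Delta_n$ equivalent to~$\bot$. Together with $z\mapsto\bot$, it refutes the $n$th rule of either list in $\F_{p_n}$. In $\F_{p_i}$ for $i<n$, this rule has a conclusion with constant value~$1$. Both lists are thus independent by Observation~\ref{obs:indep}.

The rule \eqref{eq:clxm} for $n=0$ gives $\bot\ru\nul$. By the substitution above, the $n$th rule then gives $p_n\ru p_0,\dots,p_{n-1}$. Hence all the rules $p_n\ru\nul$ are derivable, and we obtain $\gamma_n\ru\Delta_n$ from \eqref{eq:clxm} by cuts.

In the same way, \eqref{eq:clxs} gives $\bd z\lor\theta_{n+1}\ru\bd z\lor\theta_n$, hence $\bd z\lor\theta_n\ru\bd z$. As $\bd z\lor\bigvee_\delta\bd\delta$ is persistent, we can remove $\theta_n$ from the conclusion of \eqref{eq:clxs}, obtaining
\begin{equation}\label{eq:side}
\bd z\lor\bd\gamma_n\Ru\bd z\lor\bigvee_{\delta\in\Delta_n}\bd\delta.
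\end{equation}
For $\Delta_n\ne\nul$, the instance $z\mapsto\bot$, $y\mapsto\top$, $x_i\mapsto x$ of \eqref{eq:side} gives $\Box x\ru x$. Since $\Box z\lor\Box\gamma_n\vdash\Box(\bd z\lor\bd\gamma_n)$, the single-conclusion basis from Theorem~\ref{thm:ej} follows from $\Box x\ru x$ and~\eqref{eq:side}.
\end{proof}

Single-conclusion rules of linear clx logics will be covered by Theorem~\ref{thm:single}.

\section{Multiple-conclusion bases}\label{sec:multi}

In a general logic, we have no control over the form of the admissible rules, and we cannot attach new roots to frames. We will instead join a rule to its tag by a variable that the premises force to be central.

\begin{Thm}\label{thm:multi}
Every logic $L\supseteq\lgc{K4}$ has an independent basis of admissible rules.
\end{Thm}

Put $\varepsilon(y)=\dia\bd y\to y$.

\begin{Lem}\label{lem:depth}
If $\zeta$ is central, $q\in\Par$, and ${}\vdash\zeta\to q$, then ${}\vdash\zeta\to\varepsilon(\psi)$ for every~$\psi$.
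\end{Lem}
\begin{proof}
The formula $\zeta'=\zeta[q/q\land\psi]$ is central, ${}\vdash\zeta'\to\psi$, and ${}\vdash\bd\psi\to(\zeta\eq\zeta')$. Thus $\zeta\land\dia\bd\psi$ implies in turn $\dia(\zeta\land\bd\psi)$, $\dia\zeta'$, $\zeta'$, and~$\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We first choose a basis $\{\gamma_n\ru\Delta_n:n\ge1\}$. If ${}\nvdash\varepsilon(y)$, we list all admissible rules, starting with $\varepsilon(p_0)\ru\nul$. If ${}\vdash\varepsilon(y)$, we list the rules $\gamma\ru\nul$ with $\gamma$ nonunifiable, starting with $\bot\ru\nul$. This is a basis: $\bd\gamma$ is now central for every $\gamma$, hence admissible rules with a unifiable premise are derivable in $L$ by Lemma~\ref{lem:glue}~\ref{it:glue}, applied to the identity substitution. Allowing repetitions and renaming variables, we may assume that $\gamma_n\ru\Delta_n$ has parameters among $p_0,\dots,p_{n-1}$, and does not contain $y$ or~$z$. Let $R_n$ be
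\[\frac{Z(z),\quad z\to p_n,\quad\neg z\to\gamma_n}
{\bigl\{(z\to\varepsilon(y))\land(\neg z\to\delta):\delta\in\Delta_n\bigr\},\ p_1,\dots,p_{n-1}}.\]

Let $\sigma$ unify the premises of $R_n$, and put $\zeta=\sigma z$. Since ${}\vdash\neg\zeta[p_n/\bot]$, we have ${}\vdash(\sigma\gamma_n)[p_n/\bot]$. As $p_n$ does not occur in $\gamma_n$, this shows that $\gamma_n$ is unifiable. Lemma~\ref{lem:glue} gives ${}\vdash\neg\zeta\to\sigma\delta$ for some $\delta\in\Delta_n$, and Lemma~\ref{lem:depth} gives ${}\vdash\zeta\to\varepsilon(\sigma y)$. Thus $R_n$ is admissible.

We derive $\gamma_n\ru\Delta_n$ and $p_n\ru\nul$ from $R_1,\dots,R_n$ by induction on~$n$. The conclusions $p_1,\dots,p_{n-1}$ of $R_n$ can be cut off by the induction hypothesis. Then $z\mapsto\bot$ gives $\gamma_n\ru\Delta_n$. The substitution $z\mapsto\top$, $y\mapsto p_0$ gives $p_n\ru\nul$ if $\Delta_n=\nul$, and $p_n\ru\varepsilon(p_0)$ otherwise. In the latter case our list starts with $\varepsilon(p_0)\ru\nul$, so we get $p_n\ru\nul$ as well.

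Finally, $R_n$ is trivially valid in $\F_{p_i}$ for $1\le i<n$. It is refuted in $\F_{p_n}$ by $z\mapsto\top$, $y\mapsto y$, because $\Delta_n\ne\nul$ only if ${}\nvdash\varepsilon(y)$. Observation~\ref{obs:indep} applies.
\end{proof}

\section{Single-conclusion bases}\label{sec:single}

A single-conclusion rule cannot be weakened by adding conclusions, and we will have to fit the tags to the logic. This section is occupied by the proof of the following result.

\begin{Thm}\label{thm:single}
If $L\supseteq\lgc{K4}$ has the finite model property or the disjunction property, it has an independent basis of admissible single-conclusion rules.
\end{Thm}

From now on, all rules are single-conclusion. A rule is \emph{passive} \cite{rtg} if its premise is not unifiable, and \emph{active} otherwise. All passive rules are admissible. Let $\Act$ be the set of active admissible rules.

\subsection{Passive rules}

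We first show that passive rules never cause trouble, whatever the logic. The product with $\F$ used at the end of the proof is familiar from the study of almost structural completeness~\cite{ds}.

\begin{Prop}\label{prop:passive}
For any $L\supseteq\lgc{K4}$, if $\Act$ has an independent basis, then so does the set of all admissible single-conclusion rules.
\end{Prop}

Put $\kappa(y)=\dd\bd y\to\bd\dd y$. A central formula $\zeta$ is \emph{directed} if ${}\vdash\zeta\to\kappa(\psi)$ for all~$\psi$. Let $\zeta^\bot$ be the result of replacing all atoms in $\zeta$ with~$\bot$.

\begin{Lem}\label{lem:centre}\
\begin{enumerate}
\item\label{it:dir} If $\zeta$ is central, then $\neg(\zeta\eq\zeta^\bot)$ is directed.
\item Up to equivalence, the central formulas with no atoms form a finite Boolean algebra~$\mathcal C$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Given $\psi$, let $\zeta'$ result from $\zeta$ by replacing each atom $a$ with $a\land\psi$. Then ${}\vdash\bd\psi\to(\zeta\eq\zeta')$ and ${}\vdash\bd\neg\psi\to(\zeta'\eq\zeta^\bot)$. Both equivalences are central, hence they follow from $\dd\bd\psi\land\dd\bd\neg\psi$, which is $\neg\kappa(\psi)$.

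(ii): Each of $\Box\bot$ and $\bd\dia\top$ decides every formula with no atoms. If the formula is central, it is thus decided by $\dd\Box\bot$, as well as by its negation $\bd\dia\top$.
\end{proof}

Let $B_0$ be the finite set of rules $c\to\kappa(p_0)\ru\bot$, where $c\in\mathcal C$ is not directed. They are passive. Let $\mathcal D$ be the set of formulas $\gamma$ such that some directed variable-free formula is not in $I_\gamma$. (Variable-free formulas may contain parameters. For a variable-free central $\zeta$, $\zeta\in I_\gamma$ means that $\zeta\to\gamma$ is unifiable.)

\begin{Lem}\label{lem:nondir}
If $\gamma\notin\mathcal D$ is not unifiable, then $\gamma\ru\bot$ is derivable from $\Act\cup B_0$.
\end{Lem}
\begin{proof}
The ideal $I_\gamma$ is proper, hence it omits a minimal nonzero element $c$ of~$\mathcal C$. As $\gamma\notin\mathcal D$, $c$ is not directed. Let $\zeta\in I_\gamma$, and let $\zeta_0$ be obtained by substituting $\bot$ for its variables. We have $\zeta_0\in I_\gamma$. Also $\neg(\zeta_0\eq\zeta^\bot)\in I_\gamma$, as this formula is variable-free, and directed by Lemma~\ref{lem:centre}~\ref{it:dir}. Thus $\zeta^\bot\in I_\gamma$, which implies ${}\vdash\neg(\zeta^\bot\land c)$. By Lemma~\ref{lem:centre}~\ref{it:dir} again, $\zeta\land c$ is directed. This shows that the rule
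\[Z(z),\ z\to\gamma\ru z\land c\to\kappa(p_0)\]
is admissible. It is active by $z\mapsto\bot$, and its instance $z\mapsto\top$ together with $B_0$ gives $\gamma\ru\bot$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:passive}]
Enumerate $\mathcal D=\{\gamma_n:n\in\omega\}$; if $\mathcal D$ is empty, there will be no rules $R_n$ below. We define variable-free central formulas $t_n$ and parameters $q_n$ by induction. Take a directed variable-free $d\notin I_{\gamma_n}$. Since $I_{\gamma_n}$ is an ideal, there is a conjunction $a$ containing one of $t_j,\neg t_j$ for each $j<n$ such that $d\land a\notin I_{\gamma_n}$. Choose $q_n$ not occurring in $d$, $\gamma_0,\dots,\gamma_n$, or $t_0,\dots,t_{n-1}$, and put
\[t_n=d\land a\land\dd\bd q_n.\]
Its negation is persistent, and $t_n$ itself is persistent as ${}\vdash d\to\kappa(\bd q_n)$. Replacing $q_n$ with $\top$, we see that $t_n\to\gamma_n$ is not unifiable; in particular, $t_n$ is consistent. Let $s_n=t_j$ for the largest $j<n$ such that ${}\vdash t_n\to t_j$, and $s_n=\top$ if there is no such~$j$. Let $R_n$ be the passive rule
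\[t_n\to\gamma_n\ru\neg s_n.\]
It yields $\neg t_n\ru\neg s_n$, hence we can derive $\neg s_n\ru\bot$ and $\neg t_n\ru\bot$ by induction on~$n$. Then $R_n$ gives $\gamma_n\ru\bot$.

Let $A_j$ be the quotient of $\F$ in which $\varphi=1$ iff ${}\vdash\neg t_j\to\varphi$. It validates $\Act$ by Lemma~\ref{lem:glue}. It validates $B_0$: since $t_j$ is directed, ${}\vdash\neg t_j\to(c\to\kappa(p_0))$ would imply ${}\vdash c\to\kappa(p_0)$. It refutes $R_j$: the premise has value~$1$, while ${}\vdash\neg t_j\to\neg s_j$ would give ${}\vdash\neg s_j$ on replacing $q_j$ with~$\bot$. We claim that $A_j$ validates $R_n$ for $n\ne j$.
\begin{itemize}
\item If $n<j$, and ${}\vdash\neg t_j\to\sigma(t_n\to\gamma_n)$, then replacing $q_j$ with $\bot$ yields a unifier of $t_n\to\gamma_n$. Thus the premise of $R_n$ never has value~$1$.
\item If $n>j$ and ${}\vdash t_n\to\neg t_j$, then ${}\vdash\neg t_j\to\sigma(t_n\to\gamma_n)$ implies that $\sigma$ unifies $t_n\to\gamma_n$, which is again impossible.
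\item If $n>j$ and ${}\vdash t_n\to t_j$, then $s_n=t_i$ for some $i\ge j$. As $t_i$ is consistent with $t_j$, it implies $t_j$. Thus $\neg s_n=1$ in~$A_j$.
\end{itemize}
By Lemma~\ref{lem:nondir}, all passive rules are derivable from $\Act$, $B_0$, and the rules~$R_n$. Let $B_p$ consist of the rules $R_n$, and a minimal subset of $B_0$ for which this remains true. No member of $B_p$ is derivable from the other members and~$\Act$.

If $B_a$ is an independent basis of $\Act$, then $B_a\cup B_p$ is a basis of all admissible single-conclusion rules. For $\varrho\in B_a$, take an algebra $A$ that validates $B_a\bez\{\varrho\}$ and refutes~$\varrho$. Then $A\times\F$ validates $B_a\bez\{\varrho\}$ and all passive rules. It refutes $\varrho$, as we can pair a refuting valuation in $A$ with a unifier of the premise. Thus $B_a\cup B_p$ is independent.
\end{proof}

\subsection{Active rules}

The next definition lists what we need from the tags.

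\begin{Def}\label{def:tags}
A \emph{system of tags} consists of an infinite set $Q\subseteq\Par$, algebras $A_q$ for $q\in Q$, and rules $\tau_{J,q}\in\Act$ for finite $J\subseteq Q$ and $q\in Q\bez J$, such that:
\begin{itemize}
\item[(a)] $A_q$ validates all rules from $\Act$ in which $q$ does not occur.
\item[(b)] $\tau_{J,q}$ is valid in $A_{q'}$ for all $q'\in J$, but not in~$A_q$.
\item[(c)] For every $\varrho\in\Act$ and distinct $q_0,\dots,q_{n-1}\in Q$, there is a finite $X\subseteq\Act$, valid in each $A_{q_i}$, such that $\varrho$ is derivable from $X$ and the rules $\tau_{\{q_0,\dots,q_{i-1}\},q_i}$ ($i<n$).
\end{itemize}
\end{Def}

\begin{Lem}\label{lem:tags}
If $L$ has a system of tags, then $\Act$ has an independent basis.
\end{Lem}
\begin{proof}
Two active rules $\gamma\ru\delta$ and $\gamma'\ru\delta'$ in disjoint variables are jointly interderivable with the active rule $\gamma\land\gamma'\ru\delta\land\delta'$: to recover one of them, substitute a unifier of the premise of the other. Thus every finite subset of $\Act$ is interderivable with a single member of~$\Act$.

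Enumerate $\Act=\{\varrho_n:n\in\omega\}$. Given $q_i$ and $R_i$ for $i<n$, put $J=\{q_i:i<n\}$, take $X$ for $\varrho_n$ by (c), and choose $q_n\in Q\bez J$ not occurring in any $R_i$, $i<n$. Let $R_n\in\Act$ be interderivable with $X\cup\{\tau_{J,q_n}\}$. These rules form a basis of $\Act$ by~(c). The algebra $A_{q_n}$ refutes $R_n$ by~(b). It validates $R_m$ for $m<n$ by~(a), and for $m>n$ by (b) and the choice of~$X$.
\end{proof}

Our first system of tags generalizes the one behind~\eqref{eq:clxs}. We write $L\oplus\alpha$ for the least normal extension of $L$ containing~$\alpha$.

\begin{Lem}\label{lem:root}
Let $\alpha$ be a parameter-free formula not containing~$x$. Assume that the rules $\bd x\lor\bd q\ru\bd x\lor\bd\alpha$ ($q\in\Par$) are admissible, and that all of $\Act$ is derivable in $L\oplus\alpha$. Then $\Act$ has an independent basis.
\end{Lem}
\begin{proof}
If ${}\vdash\alpha$, the empty set is a basis. Otherwise, put $Q=\Par$, $A_q=\F_q$, $\theta_J=\bigvee_{q\in J}\bd q$, and let $\tau_{J,q}$ be
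\[\bd x\lor\theta_J\lor\bd q\ru\bd x\lor\theta_J\lor\bd\alpha.\]
As $\bd x\lor\theta_J$ is persistent, this is equivalent to an instance of the assumed rule, and it is active by $x\mapsto\top$. Condition (a) and the first half of (b) are clear. The substitution $x\mapsto\bot$ refutes $\tau_{J,q}$ in $\F_q$, since ${}\vdash\theta_J\lor\bd\alpha$ would give ${}\vdash\alpha$ on replacing the parameters with~$\bot$.

For (c), let $\varrho=\gamma\ru\delta$, $J=\{q_i:i<n\}$, and $X=\{\gamma\ru\bd\delta\lor\theta_J\}$, which is valid in each~$\F_{q_i}$. Let $\alpha'$ be any substitution instance of~$\alpha$. Using the tags for $q_{n-1},\dots,q_0$ in turn, with $\alpha'$ for $\alpha$ and $\bd\delta\lor\bd\alpha'$ for $x$, we derive $\gamma\ru\bd\delta\lor\bd\alpha'$ from~$X$. By assumption, ${}\vdash\bd\gamma\land\bigwedge_i\bd\alpha_i\to\delta$ for finitely many instances $\alpha_i$ of $\alpha$, hence we obtain $\gamma\ru\delta$.
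\end{proof}

\subsection{Logics with the finite model property}

Assume now that $L$ has fmp. The admissibility of the tags in Lemma~\ref{lem:root} depends on the possibility of adding new roots to frames, so we examine the frames for which this is impossible.

\begin{Def}
A finite rooted $L$-frame is \emph{terminal} if it is not isomorphic to a proper generated subframe of a finite rooted $L$-frame.
\end{Def}

We use Fine's frame formulas~\cite{fine}. For a finite rooted frame $G$ and distinct atoms $r_u$ ($u\in G$), put
\[\chi=\bd\Bigl(\bigvee_ur_u\land\bigwedge_{u\ne v}\neg(r_u\land r_v)\land\bigwedge_{u<v}(r_u\to\dia r_v)\land\bigwedge_{u\nless v}(r_u\to\neg\dia r_v)\Bigr),\qquad
\xi=\chi\land\!\!\bigvee_{u\in\rcl(G)}\!\!r_u.\]
In any model, the points satisfying $\chi$ form a generated submodel. The map $f$ that sends such a point to the unique $u$ for which it satisfies $r_u$ is a p-morphism to~$G$.

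\begin{Lem}\label{lem:terminal}
Let $G$ be terminal, and $w\vDash\xi$ in a finite $L$-model. Then $w$ generates a terminal frame, and $v<w$ only if $v\in\cls(w)$. Among the points generated by $w$, $\xi$ holds exactly in $\cls(w)$. The map $f$ takes $\cls(w)$ onto $\rcl(G)$, and the strict successors of $w$ onto $G\bez\rcl(G)$. The clusters $\cls(w)$ and $\rcl(G)$ are both reflexive or both irreflexive.
\end{Lem}
\begin{proof}
The frame $K$ generated by $w$ is mapped by $f$ onto~$G$. If $K$ were a proper generated subframe of a finite rooted $L$-frame, we could collapse $K$ to $G$ inside that frame by a p-morphism, contradicting the terminality of~$G$. In particular, no point satisfying $\xi$ is a strict successor of any point. Since $f$ maps $\cls(w)$ into $\rcl(G)$, this cluster satisfies $\xi$, and it is the whole preimage of $\rcl(G)$ in~$K$. The rest follows as $f$ is a p-morphism.
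\end{proof}

By the fmp, $\neg\xi$ is therefore persistent whenever $G$ is terminal.

\begin{Lem}\label{lem:case1}
If every terminal frame is a single cluster, then $\Act$ has an independent basis.
\end{Lem}
\begin{proof}
Let $L'\supseteq L$ be the logic of the terminal frames. Its finite rooted frames are clusters, hence it is trivially clx, and it is finitely axiomatizable as all clx logics are \cite[Thm.~4.38]{ej:I}. Write $L'=L\oplus\alpha$, with $\alpha=\bot$ if there are no terminal frames. We verify the assumptions of Lemma~\ref{lem:root}.

If $\sigma(\bd x\lor\bd\alpha)$ fails at the root of a finite $L$-model, its frame refutes $\alpha$, so it is not terminal. Extend the model to a larger rooted $L$-model with $q$ false at the new root. This root refutes $\bd\sigma x\lor\bd q$. Thus the required rules are admissible.

Let $\gamma\ru\delta$ be a rule from $\Act$ with parameters $P$, and let $G$ be a model of $\gamma$ based on a terminal frame. Take fresh variables for the $r_u$, make $r_u$ true just at $u$, and put
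\[\zeta=\chi\land\bd\bigwedge_{u\in G}(r_u\to P^{e_u}),\qquad\sigma x=\bigvee\{r_u:G,u\vDash x\},\]
where $e_u$ is the valuation of $P$ at~$u$. The formula $\zeta$ is persistent and implies $\xi$, hence it is central by Lemma~\ref{lem:terminal}. Since $f$ is a p-morphism, ${}\vdash\zeta\to\sigma\gamma$. Lemma~\ref{lem:glue} gives ${}\vdash\zeta\to\sigma\delta$, whence $G\vDash\delta$. Thus $L'$ proves $\bd\gamma\to\delta$.
\end{proof}

In the remaining case we need different tags. They will say that a cluster satisfying $\xi$ has a twin in which $q$ is false.

\begin{Lem}\label{lem:case2}
If some terminal frame is not a single cluster, then $L$ has a system of tags.
\end{Lem}
\begin{proof}
For a finite rooted $L$-frame $K$, let $m(K)\le\infty$ be the supremum of the sizes of finite clusters, of the same reflexivity as $\rcl(K)$, that can replace $\rcl(K)$ so that the result is an $L$-frame. Among the terminal frames that are not clusters, choose $G$ with $m(G)$ least possible. Put $H=G\bez\rcl(G)$ and $k=|H|\ge1$. A finite cluster is \emph{eligible} if it has the reflexivity of $\rcl(G)$ and at most $m(G)$ points. Take parameters for the $r_u$, and let $Q$ be the set of all other parameters.

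If a point $w\vDash\xi$ of a finite $L$-model generates the frame $K$, then $K\bez\rcl(K)$ collapses onto $H$, hence $m(K)\le m(G)$. By Lemma~\ref{lem:terminal} and the choice of $G$, equality holds. Therefore:
\begin{equation}\label{eq:elig}
\text{$\cls(w)$ is eligible, and replacing it in $K$ with any eligible cluster gives an $L$-frame.}
\end{equation}

\emph{The algebras.} Fix a variable $y$, and put $\eta=\xi\land\Box(\xi\lor y)$,
\[T=\{y\to\Box y,\ y\to\chi\land\neg\xi\}\cup\{y\to\neg q:q\in Q\},\qquad T_q=T\cup\{\eta\to q\}.\]
Let $A_q$ be the algebra of formulas whose only variable is $y$, modulo equivalence provable from~$T_q$. Let $G_q$ be the model on $G$ in which $r_u$ holds just at $u$, $y$ just in $H$, $q$ just in $\rcl(G)$, and all other atoms are false. Then $G_q\vDash T_q$.

For (a), let $\gamma\ru\delta$ be admissible. We first show that
\begin{equation}\label{eq:T}
T\vdash\sigma\gamma\quad\text{implies}\quad T\vdash\sigma\delta.
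\end{equation}
A derivation of $\sigma\gamma$ uses the axioms $y\to\neg q$ only for $q$ in a finite set~$Q'$. The substitution $\upsilon\colon y\mapsto\bd(y\land\chi\land\neg\xi\land\bigwedge_{q\in Q'}\neg q)$ unifies all the axioms used, hence ${}\vdash\upsilon\sigma\gamma$, and ${}\vdash\upsilon\sigma\delta$. Since $T\vdash\upsilon y\eq y$, we get~\eqref{eq:T}. Now assume that $q$ does not occur in the rule, and $T_q\vdash\sigma\gamma$. Replacing $q$ with $q\lor\eta$ turns $T_q$ into consequences of $T$, hence $T\vdash\sigma'\gamma$ for $\sigma'x=(\sigma x)[q/q\lor\eta]$. Then $T\vdash\sigma'\delta$ by~\eqref{eq:T}, and $T_q\vdash\sigma\delta$ as $T_q\vdash q\eq q\lor\eta$.

\emph{The tags.} Put
\[\lambda(x_0,\dots,x_k)=\xi\land\Box(\xi\lor x_0)\land\bigwedge_{i=1}^k\dia(\neg\xi\land x_i),\]
and let $\tau_{J,q}$ be
\[\lambda\to q\lor\bigvee J\Ru\lambda\to\bigvee J.\]
It is active by $x_1\mapsto\bot$. As $\neg\xi$ is persistent, replacing $q$ with $q\land\neg\xi$ preserves every instance $\sigma\lambda$ up to equivalence. It thus turns an instance of the premise into the corresponding instance of the conclusion. For $q'\ne q$, it also turns $T_{q'}$ into consequences of $T_{q'}$. Hence $\tau_{J,q}$ is admissible, and valid in~$A_{q'}$. On the other hand, under $x_0\mapsto y$ and $x_i\mapsto\top$ ($i\ge1$), the premise follows from $T_q$, while the conclusion fails at the root of~$G_q$. This proves~(b).

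\emph{The decomposition.} For (c), fix $\gamma\ru\delta$ in $\Act$, and $J=\{q_i:i<n\}$. Let $P$ be the set of parameters of $\gamma$, and $S$ the set of all $\psi$ such that $\Box\psi$ is a subformula of~$\gamma$. The \emph{profile} of a model $N$ is $\{\psi\in S:N\vDash\psi\}$, and its \emph{$\sigma$-profile} is $\{\psi\in S:N\vDash\sigma\psi\}$. If a cluster $D$ is placed below a model with profile $b$, and $\psi\in S$, then $\Box\psi$ holds in $D$ iff $\psi\in b$ and, in case $D$ is reflexive, $\psi$ holds throughout~$D$. This clause defines the truth of $\gamma$ in $D$ \emph{over $b$} for any $b\subseteq S$. Call $b$ \emph{good} if every valuation of $P$ in an eligible cluster can be extended to the variables so that $\gamma$ holds throughout the cluster over $b$, and \emph{bad} otherwise.

Let $\beta$ be the disjunction of the formulas
\[\lambda\Bigl(\bigwedge b,\bigwedge_{\psi\in S\bez b_1}\neg\psi,\dots,\bigwedge_{\psi\in S\bez b_k}\neg\psi\Bigr)\]
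over all $b_1,\dots,b_k\subseteq S$ such that $b=\bigcap_ib_i$ is bad. If a point of a finite $L$-model satisfies $\beta$, its strict successors form a model with bad profile. The converse holds for points that satisfy $\xi$ and have exactly $k$ strict successors. We take for $X$ the two rules
\begin{equation}\label{eq:X}
\gamma\Ru\beta\to\bigvee J,\qquad\qquad\gamma\land\neg\beta\ru\delta.
\end{equation}
From the first one, the tags for $q_{n-1},\dots,q_0$ derive the negation of each disjunct of~$\beta$. Thus $X$ and the tags give $\gamma\ru\delta$. It remains to show that $X\subseteq\Act$, and that $X$ is valid in $A_q$ for $q\in J$.

\emph{The first rule.} Assume $T'\vdash\sigma\gamma$, where $T'\subseteq T_q$ is finite and contains $\eta\to q$. We claim that $T'\vdash\sigma\beta\to q$. If not, there is a finite $L$-model of $T'$ whose root $w$ satisfies $\sigma\beta\land\neg q$. Then $w\vDash\xi\land\neg\eta$, so a strict successor of $w$ satisfies $\neg\xi\land\neg y$. The strict successors of $w$ have a bad $\sigma$-profile. Replace $\cls(w)$ with an eligible cluster $D$ carrying a valuation of $P$ that witnesses the badness, and make $y$ false in~$D$. The result is an $L$-model by~\eqref{eq:elig}. It satisfies $T'$, as $y$ and $\eta$ are false in~$D$. Hence $\sigma\gamma$ holds in $D$, and the truth values of the formulas $\sigma x$ contradict the choice of~$D$.

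The same replacement of the root cluster, with no $T'$ to preserve, shows that $\gamma\ru\neg\beta$ is admissible. Consequently, both rules \eqref{eq:X} belong to~$\Act$.

\emph{The second rule.} Assume $T_q\vdash\sigma(\gamma\land\neg\beta)$, where $y$ is the only variable in the formulas~$\sigma x$. Since $G_q\vDash\neg\sigma\beta$, the $\sigma$-profile $b$ of its submodel $H$ is good. We will redefine $\sigma$ on the clusters that are permitted by $T$, but not by $T_q$. They are defined by
\[\eta'=\eta\land\dd(\xi\land\neg q).\]
Regard each nonempty $E\subseteq\two^P$ of size at most $m(G)$ as an eligible cluster with a valuation of $P$, and fix a valuation of variables that makes $\gamma$ true in $E$ over~$b$. For a variable $x$, let $g_x$ be the disjunction of the formulas
\[P^e\land\bigwedge_{e'\in E}\dd(\xi\land P^{e'})\land\bigwedge_{e'\in\two^P\bez E}\neg\dd(\xi\land P^{e'})\]
over all such $E$, and all $e\in E$ at which $x$ is true. Put $\sigma'x=(\eta'\land g_x)\lor(\neg\eta'\land\sigma x)$.

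Choose a finite $T'\subseteq T$ such that $T',\eta\to q\vdash\sigma\gamma$, and $T'$ contains the first two axioms of $T$, as well as $y\to\neg q'$ for all $q'\in Q$ that occur in~$\sigma\gamma$. Let $M$ be a finite $L$-model of~$T'$. By Lemma~\ref{lem:terminal}, $\eta'$ defines a union of clusters, none of which is seen from any other cluster. The rest of $M$ is a generated submodel satisfying $\eta\to q$, hence $\sigma\gamma$, and therefore $\sigma'\gamma$. Let $D$ be a cluster where $\eta'$ holds. Its strict successors satisfy $y$, so $f$ maps them onto the model $H$, preserving all atoms of~$\sigma\gamma$. Their $\sigma$-profile, which is also their $\sigma'$-profile, is thus~$b$. The set $E$ of valuations of $P$ realized in $D$ has size at most $m(G)$ by~\eqref{eq:elig}, and $\sigma'$ lifts the chosen valuation of $E$ to $D$ along the natural p-morphism. Hence $\sigma'\gamma$ holds in $D$ too.

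We have shown $T\vdash\sigma'\gamma$, so $T\vdash\sigma'\delta$ by~\eqref{eq:T}. By Lemma~\ref{lem:terminal} and the fmp, $\eta\to q\vdash\neg\eta'$, whence $T_q\vdash\sigma\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Proposition~\ref{prop:passive}, we only need an independent basis of~$\Act$. If $L$ has the disjunction property, it admits $\bd x\lor\bd q\ru\bd x$, and Lemma~\ref{lem:root} applies with $\alpha=\bot$. If $L$ has fmp, we use Lemma~\ref{lem:case1}, or Lemmas \ref{lem:case2} and~\ref{lem:tags}.
\end{proof}

\section{A logic with no independent single-conclusion basis}\label{sec:counter}

The tags in Lemma~\ref{lem:case2} rely on the finiteness of~$H$. We now construct a logic with a definable set of points that have no predecessors, but must have infinitely many successors. As in the construction of logics with no independent axiomatization by Chagrov and Zakharyaschev~\cite{cz:indep}, we will show that once a certain finite part of a basis is fixed, every other member is redundant. Put
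\[\nu=\dia\Box\bot\land\dia\bd\dia\top,\quad\ \xi=\dia\nu,\quad\ h_n=\dia^n\top\land\Box^{n+1}\bot,\quad\ d_n=\nu\land\dia h_n\land\neg\dia h_{n+1}.\]

\begin{Thm}\label{thm:counter}
The logic $L=\lgc{K4}\oplus\Box\neg\xi\oplus\{\xi\to\dia d_{2n}:n\in\omega\}$ has no independent basis of admissible single-conclusion rules.
\end{Thm}

The additional axioms contain no atoms, hence $L$ is canonical, and in particular Kripke complete. Since $\lgc{K4}$ proves $h_{n+1}\to\dia h_n$, the formulas $d_n$ are pairwise incompatible. Let $D_n$ consist of an irreflexive root below the disjoint union of a reflexive point and an irreflexive chain of $n+1$ points. Its root satisfies $d_n$, and it is the only point satisfying~$\nu$.

Call a model \emph{full} if $\xi$ holds nowhere in it, and each $d_{2n}$ holds somewhere. In an $L$-model, a point satisfying $\xi$ is seen by no point, and its successors form a full model. Conversely, if $U$ is full, then the model $U^\bullet$ obtained by attaching an irreflexive root, with any valuation, is an $L$-model whose root satisfies~$\xi$. If a point of an $L$-model refutes $\xi$, the submodel it generates becomes full after adding disjoint copies of the~$D_{2n}$. It follows that the rule
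\begin{equation}\label{eq:R0}
\xi\to\bd x\ru x
\end{equation}
is admissible.

Assume for contradiction that $B$ is an independent basis. It is infinite by \cite[Prop.~5.33]{ej:I}, hence it contains a rule $\varrho=\gamma\ru\delta$ such that \eqref{eq:R0} is derivable from $B'=B\bez\{\varrho\}$. We may replace $\delta$ with $\bd\delta$. By independence and~\eqref{eq:R0}, we can then fix an algebra $A_0$ validating $B'$, and a valuation in $A_0$, such that
\begin{equation}\label{eq:A0}
\gamma=1,\qquad\xi\land\neg\delta\ne0.
\end{equation}

Let $P$ be the set of parameters of $\varrho$, $S$ the set of all $\psi$ such that $\Box\psi$ is a subformula of $\gamma$ or $\delta$, and $N=|S|\ge1$. Profiles are defined as before. For $b\subseteq S$, put $\pi_b=\bigwedge_{\psi\in b}\Box\psi\land\bigwedge_{\psi\in S\bez b}\neg\Box\psi$. The truth of $\gamma$ and $\delta$ at a point satisfying $\pi_b$ depends only on $b$ and on the valuations $e$ of $P$ and $g$ of the variables at that point; we write $\gamma(b,e,g)$ and $\delta(b,e,g)$. Call $b$ \emph{good} if for every $e$ there is $g$ such that $\gamma(b,e,g)$, and \emph{bad} otherwise.

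\begin{Lem}\label{lem:repair}
Assume that every full model satisfies $\sigma\gamma$ and has a good $\sigma$-profile. (This holds in particular if $\sigma$ unifies~$\gamma$.) If $b$ is the $\sigma$-profile of a full model, then $\gamma(b,e,g)$ implies $\delta(b,e,g)$.
\end{Lem}
\begin{proof}
For every good $b'$ and every $e'$, choose $g_{b',e'}$ with $\gamma(b',e',g_{b',e'})$, taking $g_{b,e}=g$. Put
\[\sigma'x=(\neg\xi\land\sigma x)\lor\Bigl(\xi\land\bigvee\bigl\{\sigma\pi_{b'}\land P^{e'}:g_{b',e'}(x)=1\bigr\}\Bigr).\]
In an $L$-model, $\sigma'$ differs from $\sigma$ only at points that are seen by no point, so $\sigma'\pi_{b'}$ is equivalent to $\sigma\pi_{b'}$. Thus $\sigma'$ unifies $\gamma$, hence also~$\delta$. Evaluate $\sigma'\delta$ at the root of $U^\bullet$, where $U$ is full with $\sigma$-profile $b$, and the root satisfies~$P^e$.
\end{proof}

Let $m_0,\dots,m_N$ be variables not occurring in $\varrho$, and $\mu=\bigwedge_{i\le N}\dia m_i$. The next lemma is where we use that $B'$ lacks only one rule.

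\begin{Lem}\label{lem:marks}
Let $A$ be an algebra validating $B'$, with a valuation under which $m_0,\dots,m_N$ are pairwise disjoint, lie below $\nu$, and are disjoint from every $d_{2n}$. If $\vartheta=1$ and $\varphi\ne0$ under this valuation, there is a substitution $\sigma$ such that ${}\vdash\sigma(\mu\to\bd\vartheta)$, and $\sigma\varphi$ holds at a point of an $L$-model.
\end{Lem}
\begin{proof}
View the valuation as a homomorphism $h\colon\F\to A$; passing to a subalgebra, we may assume it is onto. Let $W$ be the $L$-model of ultrafilters of $A$, where $w\vDash\psi$ iff $h(\psi)\in w$. Put $k_i=h(\neg\xi\land\neg m_i)$. We have $k_i\le\Box k_i$ as $h(m_i)\le h(\nu)$. Thus $k_i$ defines a generated submodel $W_i$ of $W$, and
\[A'=\bigl\{\langle a,f_0,\dots,f_N\rangle\in A\times\F^{N+1}:a\land k_i=h(f_i)\land k_i\text{ for all }i\le N\bigr\}\]
is a subalgebra of $A\times\F^{N+1}$. In particular, it validates~$B'$.

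We claim that it validates $\varrho$ as well. A valuation in $A'$ has the form $\langle h\circ\sigma,\sigma_0,\dots,\sigma_N\rangle$, where $\sigma$ and $\sigma_i$ are substitutions that agree in~$W_i$. If it makes $\gamma=1$, then $W\vDash\sigma\gamma$, and each $\sigma_i$ unifies $\gamma$, hence~$\delta$. We have to show $w\vDash\sigma\delta$ for all $w\in W$. If $w\nvDash\xi$, this holds because $w$ belongs to some~$W_i$. Let $w\vDash\xi\land\sigma\pi_b$. For each $\psi\in S\bez b$, choose a successor of $w$ refuting~$\sigma\psi$. There are at most $N$ chosen points, hence some $m_i$ is false in all of them. The successors of $w$ that lie in $W_i$ form a full model with $\sigma_i$-profile $b$. Thus $w\vDash\sigma\delta$ by Lemma~\ref{lem:repair}, applied to~$\sigma_i$.

It follows that $A'$ validates all admissible single-conclusion rules. Consider the valuation $x\mapsto\langle h(x),x,\dots,x\rangle$, modified so that the $f_i$-coordinate of $m_i$ is~$\bot$. It takes values in $A'$. We have $\vartheta=1$ in the first coordinate and $\mu=0$ in all the others, so it refutes the rule $\mu\to\bd\vartheta\ru\neg\varphi$. This rule is therefore not admissible.
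\end{proof}

We will use Lemma~\ref{lem:marks} twice: first with $m_i$ playing the role of $d_{2n}$ for infinitely large $n$, and then with $m_i=d_{2i+1}$. Put $o=\bigvee_{i\le N}d_{2i+1}$, $\mu'=\bigwedge_{i\le N}\dia d_{2i+1}$, $\beta_b=\bd\bigwedge b$, and
\[\alpha_b=\xi\land\Box(\nu\land\neg o\to\beta_b)\land\bigwedge_{\psi\in S\bez b}\dia(\beta_b\land\neg\psi).\]
The following properties are immediate from the definition.
\begin{itemize}
\item[(A)] If $v\vDash\sigma\alpha_b$ in an $L$-model, the successors of $v$ that satisfy $\sigma\beta_b$ form a full model with $\sigma$-profile~$b$.
\item[(B)] If $U$ is full with $\sigma$-profile $b$, and $D$ is a model of $\neg\xi\land(\nu\to o)$, then the root of $(U\sqcup D)^\bullet$ satisfies~$\sigma\alpha_b$.
\end{itemize}

\begin{Lem}\label{lem:good}
If $\alpha_b\ne0$ in $A_0$, then $b$ is good, and $\alpha_b\land\mu'\ne0$ in~$A_0$.
\end{Lem}
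\begin{proof}
For each $K$, the elements $m_i=d_{2(K+i)}$ of $A_0$ are pairwise disjoint, lie below $\nu\land\neg o$, satisfy $\xi\le\dia m_i$, and are disjoint from $d_{2n}$ for $n<K$. By compactness, an elementary extension $A$ of $A_0$ has elements $m_i$ with these properties for all $n$ at once. In $A$, the formula $\varphi=\alpha_b\land\bigwedge_i\dia(m_i\land\beta_b)$ has the same value as~$\alpha_b$. Let $\vartheta=\gamma\land\neg(\alpha_b\land\mu')$ if $\alpha_b\land\mu'=0$ in $A_0$, and $\vartheta=\gamma$ otherwise. Take $\sigma$ and $v\vDash\sigma\varphi$ from Lemma~\ref{lem:marks}, and let $U$ be the full model given by~(A). Each $\sigma m_i$ holds somewhere in~$U$.

The root of $U^\bullet$ satisfies $\sigma(\mu\land\pi_b)$, hence $\sigma\gamma$, whatever its valuation. Thus $b$ is good. By (B), the root of $(U\sqcup D_1\sqcup D_3\sqcup\dots\sqcup D_{2N+1})^\bullet$ satisfies $\sigma(\mu\land\alpha_b\land\mu')$, hence also $\sigma\vartheta$. This rules out the first case in the definition of~$\vartheta$.
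\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By \eqref{eq:A0}, there are $b_0,e_0,g_0$ such that $\xi\land\pi_{b_0}\ne0$ in $A_0$, $\gamma(b_0,e_0,g_0)$ holds, and $\delta(b_0,e_0,g_0)$ fails. Since $\xi\land\pi_{b_0}$ implies $\alpha_{b_0}$, the latter is nonzero. Extend the valuation in $A_0$ by $m_i=d_{2i+1}$, and put
\[\vartheta=\gamma\land\bigwedge_{b\text{ bad}}\neg\alpha_b,\qquad\varphi=\alpha_{b_0}\land\bigwedge_{i\le N}\dia(m_i\land o).\]
Then $\vartheta=1$ and $\varphi\ne0$ by Lemma~\ref{lem:good}. Take $\sigma$ and $v\vDash\sigma\varphi$ from Lemma~\ref{lem:marks}. Choose successors $v_i\vDash\sigma m_i\land o$ of $v$, and let $D$ be the submodel they generate. As $v_i\nvDash\xi$, no other point of $D$ satisfies $\nu$, so $D\vDash\neg\xi\land(\nu\to o)$.

Let $U$ be any full model, and $b$ its $\sigma$-profile. By (B), the root of $(U\sqcup D)^\bullet$ satisfies $\sigma(\mu\land\alpha_b)$, hence $\bd\sigma\vartheta$. Thus $U\vDash\sigma\gamma$, and $b$ is good. Moreover, $b_0$ is the $\sigma$-profile of a full model by~(A). Lemma~\ref{lem:repair} now gives $\delta(b_0,e_0,g_0)$, a contradiction.
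\end{proof}

\section{Conclusion}

An infinite supply of parameters rules out finite bases of admissible rules, but it makes independent bases much easier to come by. For multiple-conclusion rules they exist in every transitive logic. For single-conclusion rules they exist under the finite model property or the disjunction property, while Kripke completeness is not enough. In particular, the logic of Theorem~\ref{thm:counter} has an independent basis of one kind, but not of the other.

The bases in Theorems \ref{thm:multi} and~\ref{thm:single} start from an enumeration of the admissible rules, so unlike those in Theorem~\ref{thm:clx}, they do not by themselves tell us which rules are admissible. We have also made essential use of transitivity, already in Lemma~\ref{lem:depth}, and we leave the following question open.

\begin{Prob}
Does every normal modal logic have an independent basis of admissible multiple-conclusion rules with infinitely many parameters?
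\end{Prob}

\end{document}
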